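\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\textsc{Locate}}
\newcommand{\run}{\textsc{Run}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Optimal quantum linear decision trees\\ for sorting and point location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
In the point location problem, an unknown vector $x\in\R^n$ is accessed through the signs of linear forms of our choice, and we must find the cell containing $x$ in a given hyperplane arrangement.
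We show that if the hyperplanes have integer normals of length at most $R$, then $O(n\log R)$ quantum queries suffice for every real input, and that this is best possible for all $n,R\geq 2$.
In particular, sorting $n$ real numbers takes $\Theta(n)$ quantum linear queries, so the $\Omega(n\log n)$ quantum lower bound for comparisons does not extend to linear decision trees.
The signs of all subset sums take $\Theta(n\log n)$ quantum queries, whereas $\Omega(n^2)$ are needed classically.
\end{abstract}

\section{Introduction}

A \emph{linear decision tree} examines an input $x\in\R^n$ through questions of the form ``what is the sign of $a_0+a\cdot x$?'', where the real coefficients are chosen freely.
The central task in this model is \emph{point location}: for a known finite set $H$ of nonzero vectors in $\R^n$, compute $\sgn(h\cdot x)\in\{-1,0,1\}$ for every $h\in H$.
We call this problem $\loc_H$.
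Sorting is the case where $H$ consists of the differences $e_i-e_j$ of standard basis vectors.
Other choices of $H$ capture $k$-SUM, the knapsack problem, and the problem of sorting $X+Y$, that is, of ordering the $n^2$ sums $x_i+y_j$.

Any classical tree for $\loc_H$, randomized or not, has depth at least proportional to the logarithm of the number of possible outputs.
This information-theoretic bound is $\Omega(n\log n)$ for sorting and $\Omega(n^2)$ for the signs of all subset sums.
Dobkin and Lipton~\cite{DL78} proved the quadratic bound even for the \emph{knapsack problem}, which only asks whether some subset of the $x_i$ sums to $1$; see~\cite{GK97} for randomized trees.
Trees of polynomial depth were found by Meyer auf der Heide~\cite{M84} and Meiser~\cite{M93}.
Kane, Lovett, and Moran~\cite{KLM19} obtained depth $O(n\log^2 n)$ for $3$-SUM and for sorting $X+Y$, and $O(n^2\log n)$ for subset sums.
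Hopkins, Kane, Lovett, and Mahajan~\cite{HKLM20} gave randomized trees of depth $\tilde O(n\log |H|)$ for every $H$.

Our subject is the number $Q(H)$ of queries needed to solve $\loc_H$ with bounded error when they can be made in superposition.
If only comparisons are allowed, superposition does not help to sort: H\o{}yer, Neerbek, and Shi~\cite{HNS02} showed that $\Omega(n\log n)$ of them are still required.
Extensions to sorting under partial information are due to Yao~\cite{Y04} and to Cardinal, Joret, and Roland~\cite{CJR19}.
Unlike the classical counting argument, these proofs depend on the form of the queries.
With general linear queries, on the other hand, an exponential speedup was recently found for an approximate version of point location (see also~\cite{TZWZL24}).

\begin{theorem}[Krivcenko, Nguyen, and de Wolf~\cite{KNW26}]
\label{thm:knw}
For $n\geq 2$ and $\epsilon$ below a universal constant, approximating $x/\norm{x}$ within Euclidean distance $\epsilon$ takes $\Theta(\log(n/\epsilon))$ quantum linear queries.
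\end{theorem}

This result does not determine the complexity of the exact problem.
The numbers $h\cdot x$ may lie on arbitrarily many different scales, as far as $H$ permits, and the scales may be arbitrarily far apart. No value of $\epsilon$ is then small enough.
To our knowledge, it was not known whether quantum linear decision trees can beat the information-theoretic bound on all real inputs, even for sorting.
We prove that they can, and find the optimal bound in terms of the length of the normals.

\begin{theorem}
\label{thm:main}
Let $n,R\geq 2$. If $H\subset\Z^n$ and every vector of $H$ has Euclidean norm at most $R$, then $Q(H)=O(n\log R)$.
If $H$ contains all nonzero integer vectors of norm at most $R$, then $Q(H)=\Omega(n\log R)$.
\end{theorem}

All implied constants in this paper are universal.
Note that the number of hyperplanes does not appear in Theorem~\ref{thm:main}.
The upper bound is also tight for the standard special cases.

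\begin{theorem}
\label{thm:apps}
The following bounds hold for quantum linear decision trees.
\begin{enumerate}
\item Sorting $n$ real numbers, and sorting $X+Y$ with $|X|=|Y|=n$, both take $\Theta(n)$ queries.
\item For $2\leq k\leq n$, finding the signs of all sums of at most $k$ out of $n$ real numbers takes $\Theta(n\log k)$ queries. In particular, $k$-SUM can be solved with $O(n\log k)$ queries.
\item The knapsack problem can be solved with $O(n\log n)$ queries, and requires $\Omega(n)$.
\item For all $m\geq n\geq 2$, some set $H\subset\R^n$ of at most $m$ vectors has $Q(H)=\Omega(n\log(2m/n))$.
\end{enumerate}
\end{theorem}

By the third item, the Dobkin--Lipton bound fails for quantum trees by a nearly linear factor.
By the fourth, some restriction on the normals is necessary: for arbitrary arrangements, the classical trees of~\cite{HKLM20} are close to optimal even among quantum ones.

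The algorithm keeps track of a subspace containing the undecided normals, and approximates the direction of the projection of $x$ on it.
There can be $n$ successive subspaces, so paying $\log n$ for each of them, as in Theorem~\ref{thm:knw}, would give nothing for sorting.
Three ingredients remove this factor.
First, each bit of precision is charged to a lattice determinant.
Second, the approximation is taken in the $\ell_\infty$ norm, where its cost turns out to be independent of the dimension.
Third, errors are detected by quantum search instead of being prevented by repetition.

Section~\ref{sec:det} reduces point location to a sequence of approximation problems, by a purely classical argument.
Section~\ref{sec:quantum} solves these problems with quantum queries and derives the upper bounds.
The lower bounds are proved in Section~\ref{sec:lower}.

\section{Point location and lattice determinants}
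\label{sec:det}

Logarithms are in base $2$, the Euclidean norm is $\norm{\cdot}$, and $[n]=\{1,\ldots,n\}$.
In this section and the next, $H$ is a set of nonzero vectors in $\Z^n$ of norm at most $R$, where $R\geq 2$.
Since the entries are integers, every $h\in H$ satisfies $\norm{h}_1\leq\norm{h}^2\leq R^2$.

\paragraph*{A potential on flats.}

A \emph{flat} is a linear subspace of $\R^n$ spanned by a subset of $H$.
For a flat $V$, let $\det V$ be the covolume of the lattice $V\cap\Z^n$ in $V$, with $\det\{0\}=1$.
Its square is the Gram determinant of an integer basis, so $\det V\geq 1$.
We define
$$
\Phi(V)\coloneqq \dim V\cdot\log(4R)-\log\det V .
$$

\begin{lemma}
\label{lem:step}
Let $W$ be a flat, let $h\in H\setminus W$, and let $d$ be the distance from $h$ to $W$. Then
$$
\Phi(W+\R h)-\Phi(W)\geq\log(4R/d)\geq 2 .
$$
Consequently, $\Phi$ increases with respect to inclusion, and $0\leq\Phi(V)\leq n\log(4R)$ for every flat $V$.
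\end{lemma}
\begin{proof}
Let $V=W+\R h$. The lattice $(W\cap\Z^n)+\Z h$ has covolume $d\cdot\det W$, and is a full-rank sublattice of $V\cap\Z^n$.
Hence $\det V\leq d\cdot\det W$. Moreover $d\leq\norm{h}\leq R$.
The last statement follows because $\Phi(\{0\})=0$, because $\det V\geq 1$, and because a flat can be enlarged to any flat containing it by adding vectors of $H$ one at a time.
\end{proof}

As an example, the flats of the sorting problem correspond to partitions of $[n]$, and $\det V$ is the product of the square roots of the block sizes.
Splitting a block into parts of sizes $p$ and $q$ lowers $\Phi$ by $\log(4R)+\frac12\log\frac{pq}{p+q}$.
The unit vector that is constant on each part, vanishes elsewhere and has sum zero takes values on the two parts that differ by $\sqrt{(p+q)/pq}$.
Thus the drop in potential matches the number of bits needed to see the split.
The next lemma shows that a drop of this kind is always available.

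\begin{lemma}
\label{lem:gap}
For every flat $V$ and every unit vector $u\in V$, there is a flat $W\subsetneq V$ such that
$$
|h\cdot u|\geq 2R\cdot 2^{\Phi(W)-\Phi(V)}\qquad\text{for all } h\in (H\cap V)\setminus W .
$$
\end{lemma}
\begin{proof}
Let $r=\dim V$ and $W_0=\{0\}$.
For $i=1,\ldots,r$, choose $h_i\in(H\cap V)\setminus W_{i-1}$ minimizing $|h_i\cdot u|$, and set $W_i=W_{i-1}+\R h_i$.
Let $\delta_i=|h_i\cdot u|$, let $d_i$ be the distance from $h_i$ to $W_{i-1}$, and let $U_i$ be the norm of the orthogonal projection of $u$ on $W_i$.

We can write $h_i=d_if_i+h_i'$, where $f_i\in W_i$ is a unit vector orthogonal to $W_{i-1}$, and $h_i'\in W_{i-1}$ has norm at most $R$.
Taking the inner product with $u$ gives $d_i|f_i\cdot u|\leq\delta_i+RU_{i-1}$. Since $d_i\leq R$,
$$
U_i\leq U_{i-1}+|f_i\cdot u|\leq\frac{2R}{d_i}\left(U_{i-1}+\frac{\delta_i}{2R}\right).
$$
Now $U_0=0$ and $U_r=1$. Unrolling the recurrence and applying Lemma~\ref{lem:step}, we get
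$$
1\leq\sum_{i=1}^r\frac{\delta_i}{2R}\prod_{l=i}^r\frac{2R}{d_l}
\leq\sum_{i=1}^r 2^{-(r-i+1)}\cdot\frac{\delta_i}{2R}\,2^{\Phi(V)-\Phi(W_{i-1})}.
$$
The factors $2^{-(r-i+1)}$ sum to less than $1$, so $\delta_i\geq 2R\cdot 2^{\Phi(W_{i-1})-\Phi(V)}$ for some $i$.
By the choice of $h_i$, the flat $W=W_{i-1}$ has the required property.
\end{proof}

\paragraph*{From approximations to exact signs.}

For a subspace $V$, let $P_V$ be the orthogonal projection on $V$.
We set $u_V=P_Vx/\norm{P_Vx}$ if $P_Vx\neq 0$, and $u_V=0$ otherwise.
Then
\begin{equation}
\label{eqn:proj}
\sgn(a\cdot u_V)=\sgn(P_Va\cdot x)\qquad\text{for all }a\in\R^n .
\end{equation}
A \emph{request} is a pair $(V,b)$, where the \emph{weight} $b\in\{1,2,4,\ldots\}$ is a power of two.
An answer $w\in\R^n$ to this request is \emph{valid} if $\norm{w-u_V}_\infty\leq 2^{-b}$.

Consider the following deterministic procedure.
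It starts with $V=\spn H$, and runs one \emph{phase} after another until $V=\{0\}$.
A phase performs these steps for $b=1,2,4,\ldots$.
\begin{enumerate}
\item Obtain an answer $w$ to the request $(V,b)$.
\item If $\norm{w}_\infty+2^{-b}<n^{-1/2}$, give the sign $0$ to all vectors of $H\cap V$ and stop the procedure.
\item Let $V'=\spn\{h\in H\cap V: |h\cdot w|\leq R^22^{-b}\}$.
\item If $V'\neq V$ and $b\leq 2(\Phi(V)-\Phi(V')+\log R)$, give the sign $\sgn(h\cdot w)$ to every $h\in(H\cap V)\setminus V'$, replace $V$ by $V'$, and end the phase.
\end{enumerate}
Observe that a phase does not necessarily end as soon as the dimension can be reduced.
It goes on until the drop in potential pays for the precision used.

\begin{lemma}
\label{lem:procedure}
If all answers are valid, then the procedure solves $\loc_H$, and the weights of its requests sum to at most $10\,n\log(2R)$.
\end{lemma}
\begin{proof}
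Consider a phase and write $u=u_V$.
For $h\in H\cap V$ we have $\sgn(h\cdot u)=\sgn(h\cdot x)$ by~\eqref{eqn:proj}, and
\begin{equation}
\label{eqn:err}
|h\cdot w-h\cdot u|\leq\norm{h}_1 2^{-b}\leq R^22^{-b}.
\end{equation}
Hence the signs given in Step~4 are correct.
A unit vector has $\ell_\infty$ norm at least $n^{-1/2}$, so Step~2 only stops the procedure when $u=0$, and its signs are correct as well.
At all times, every vector of $H$ outside $V$ has received a sign.

Suppose that $u\neq 0$. Let $W$ be given by Lemma~\ref{lem:gap}, and let $\gamma=\Phi(V)-\Phi(W)\geq 2$.
Assume that the phase reaches the smallest power of two $b>\gamma+\log R$.
Then $2R\cdot 2^{-\gamma}>2R^22^{-b}$, and~\eqref{eqn:err} gives $|h\cdot w|>R^22^{-b}$ for all $h\in(H\cap V)\setminus W$.
Therefore $V'\subseteq W\subsetneq V$, and
$$
b\leq 2(\gamma+\log R)\leq 2(\Phi(V)-\Phi(V')+\log R).
$$
So the phase ends in Step~4, at this value of $b$ or earlier.
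Whenever it ends, its weights sum to less than twice the last one, hence to at most $4(\Phi(V)-\Phi(V')+\log R)$.
There are at most $n$ such phases. Their total weight telescopes to at most $4n\log(4R)+4n\log R=8n\log(2R)$.

If $u=0$, then $V'=V$ for every $b$ by~\eqref{eqn:err}, and Step~2 stops the procedure at the latest when $b>1+\frac12\log n$.
This last phase has total weight at most $4+2\log n\leq 2n\log(2R)$.
\end{proof}

\paragraph*{Discussion.}
Peeling off the scales of a real vector by successive approximations is an idea of Frank and Tardos~\cite{FT87}.
Related counting statements are Goemans's lemma, by which a geometrically decreasing sequence of signed subset sums has length $O(n\log n)$ (see~\cite{R98}), and the bound on the inference dimension of short integer vectors in~\cite{KLM19}.
What we need from Lemma~\ref{lem:procedure} is that it bounds the total precision, in a norm where precision is the only cost.

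\section{Quantum point location}
\label{sec:quantum}

We first make the model precise, then show how to answer a single request, and finally how to answer a whole sequence of them.

\paragraph*{The model.}
A quantum linear decision tree acts on a Hilbert space with orthonormal basis $\ket{a_0,a}\ket{c}\ket{v}$, where $(a_0,a)\in\R^{n+1}$, $c\in\Z/3\Z$, and $v$ labels a workspace.
A query is an application of the unitary
$$
O_x:\ \ket{a_0,a}\ket{c}\ket{v}\ \longmapsto\ \ket{a_0,a}\ket{c+\sgn(a_0+a\cdot x)}\ket{v}.
$$
Starting from a fixed state, the algorithm alternates queries with unitaries independent of $x$, and then measures.
The output must be correct with probability at least $2/3$ for every $x\in\R^n$.
As for classical trees, only queries are counted.
The inverse of $O_x$ is obtained by conjugating with $c\mapsto -c$, and the zero form gives an idle query.
Intermediate measurements and classical random choices can be deferred in the usual way.
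Our algorithm uses only finitely many distinct linear forms, but the lower bounds do not assume this.

\paragraph*{Answering one request.}
As in Jordan's gradient algorithm~\cite{J05}, we write a linear function into the phase.
As in~\cite{AGGW20,CCLW20,KNW26}, we evaluate this function by binary search against a reference direction.
To avoid any dependence on $n$, we use small phases on many qubits, so that almost all qubits are measured as $0$.
Magnitudes and signs are then read separately, in the manner of the tomography procedure of Kerenidis and Prakash~\cite{KP20}.

\begin{lemma}
\label{lem:estimate}
For every subspace $V$ and every integer $b\geq 1$, there is a quantum algorithm that makes $O(b)$ queries and, with probability at least $1-2^{-b}$, outputs a vector $w$ with $\norm{w-u_V}_\infty\leq 2^{-b}$.
\end{lemma}
\begin{proof}
Write $u=u_V$. By~\eqref{eqn:proj}, one query gives $\sgn(a\cdot u)$ for any $a$.
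Let $\eta=2^{-2b-4}$ and $M=\eta^{-9}$.
For $s\in\{-1,1\}^{n\times M}$, define $a(s)\in\R^n$ and $Y(s)\in\R$ by
$$
a(s)_i=M^{-1/2}\sum_{l\in[M]}s_{il},\qquad Y(s)=a(s)\cdot u .
$$

\emph{The reference direction.}
Draw $s$ uniformly at random and query the sign of $Y(s)$.
If it is zero, output $w=0$.
This deals with the case $u=0$, so we assume from now on that $\norm{u}=1$.
If the sign is nonzero, choose $g=\pm a(s)$ so that $\rho\coloneqq g\cdot u>0$.

The variable $Y$ has mean $0$ and variance $1$, so $\Pr[|Y|>1/\eta]\leq\eta^2$.
It is a sum of independent terms whose third absolute moments add up to $M^{-1/2}\sum_i|u_i|^3\leq M^{-1/2}$.
By the Berry--Esseen theorem, which holds with a constant below $1$~\cite{S10}, its distribution function is uniformly within $M^{-1/2}$ of the standard normal one.
Hence $\Pr[|Y|<\eta]\leq\eta+2M^{-1/2}\leq 3\eta$.
Except with probability $4\eta$ we thus have $\eta\leq\rho\leq 1/\eta$, and we fix such a $g$.
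Let
$$
\tau=\eta^2/\rho\in[\eta^3,\eta],\qquad\theta_i=\tau u_i .
$$
The algorithm does not know $\tau$.

\emph{The quantum state.}
The sign of $(a(s)-\lambda g)\cdot u$ is that of $Y(s)/\rho-\lambda$.
A binary search for $\lambda$ in $[-\eta^{-2},\eta^{-2}]$ with $O(b)$ queries therefore returns a number $\lambda(s)$ that is within $M^{-1/2}$ of $Y(s)/\rho$ whenever $|Y(s)|\leq 1/\eta$.
Prepare the uniform superposition of all $s$ on $nM$ qubits, compute $\lambda(s)$ reversibly, multiply by $\exp(\ii\eta^2\sqrt M\lambda(s))$, and uncompute.
We have
$$
\eta^2\sqrt M\,Y(s)/\rho=\sum_{i,l}s_{il}\theta_i ,
$$
and the phase applied is within $\eta^2$ of this value for all but a fraction $\eta^2$ of the $s$.
So the resulting state is within distance $\sqrt{\eta^4+4\eta^2}\leq 3\eta$ of the product state
$$
\bigotimes_{i\in[n],\,l\in[M]}\frac{e^{\ii\theta_i}\ket{1}+e^{-\ii\theta_i}\ket{-1}}{\sqrt2}.
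$$
We prepare two copies. At the price of $6\eta$ in the failure probability, we may assume that both are exactly this product state.

\emph{The output.}
Measure each qubit of the first copy in the basis $(\ket{1}\pm\ket{-1})/\sqrt2$, recording $0$ for the plus outcome and $1$ for the minus outcome.
Let $N_i$ be the number of ones among the qubits with first index $i$.
On the second copy, first apply the known phases $e^{\ii\pi s_{il}/4}$, then obtain counts $N_i'$ in the same way.
The counts are independent, with
$$
N_i\sim\mathrm{Bin}(M,\sin^2\theta_i),\qquad N_i'\sim\mathrm{Bin}\left(M,\tfrac12(1+\sin2\theta_i)\right).
$$
Let $N=\sum_iN_i$. We output $w_i=\pm\sqrt{N_i/N}$, with the plus sign if and only if $N_i'\geq M/2$. If $N=0$, we output $w=0$.

\emph{The error.}
Let $y_i=N_i/(M\tau^2)$ and $y=\sum_iy_i$.
From $\theta^2-\theta^4/3\leq\sin^2\theta\leq\theta^2$ we obtain
$$
(1-\eta)u_i^2\leq\mathbf{E}[y_i]\leq u_i^2,\qquad
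\mathrm{Var}[y]=\sum_i\mathrm{Var}[y_i]\leq\frac1{M\tau^2}\leq\eta^3 .
$$
We apply Chebyshev's inequality with deviation $\eta$ to $y$ and to each $y_i$, and sum the bounds.
Except with probability $2\eta$, we get $|y-1|\leq2\eta$ and $|y_i-u_i^2|\leq2\eta$ for all $i$.
Then $w_i^2=y_i/y$ differs from $y_i$ by $w_i^2|1-y|\leq 2\eta$.
Hence $|w_i^2-u_i^2|\leq4\eta$, and $\bigl||w_i|-|u_i|\bigr|\leq2\sqrt\eta$.

At most $1/\eta$ indices have $|u_i|\geq\sqrt\eta$.
For each of them $|\sin2\theta_i|\geq|\theta_i|\geq\eta^{7/2}$, so by Chebyshev's inequality the chosen sign is wrong with probability at most $1/(M\eta^7)=\eta^2$.
For the other indices, $|w_i-u_i|\leq|w_i|+|u_i|\leq4\sqrt\eta$ whatever the sign.
Altogether $\norm{w-u}_\infty\leq4\sqrt\eta=2^{-b}$, except with probability $4\eta+6\eta+2\eta+\eta\leq2^{-b}$.
\end{proof}

\paragraph*{Answering many requests.}
When $R$ is constant, most requests may have constant weight, and then each of them fails with constant probability.
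Reducing every error to $1/n$ would bring the logarithm back.
The following lemma, proved in the appendix, avoids this.

\begin{lemma}
\label{lem:compose}
Let $B\geq 1$. Consider a deterministic procedure that makes requests adaptively, and that stops after requests of total weight at most $B$ whenever all answers are valid.
There is a quantum algorithm that makes $O(B)$ queries and, with probability at least $2/3$, produces a complete execution of the procedure in which all answers are valid.
\end{lemma}

Lemmas~\ref{lem:procedure} and~\ref{lem:compose} together prove the upper bound in Theorem~\ref{thm:main}.

The upper bounds in Theorem~\ref{thm:apps} are special cases.
For sorting, and for sorting $X+Y$ in dimension $2n$, we take $R=2$.
For sums of at most $k$ numbers, we take $R=\max\{2,\sqrt k\}$.
For the knapsack problem, we append a coordinate equal to $1$ to the input, and use the normals $(h,-1)$ with $h\in\{0,1\}^n$.

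\section{A proof of the lower bounds}
\label{sec:lower}

We place many independent ordered searches at very different scales of the input.
A linear query then only sees the largest scale that it touches.

\paragraph*{Independent ordered searches.}
Let $L_1,\ldots,L_K\geq2$ be integers, and let $z$ be an unknown vector with $z_t\in\{0,\ldots,L_t-1\}$ for $t\in[K]$.
A \emph{threshold query} asks whether $z_t<j$, for chosen $t$ and $j$.

We use the spectral adversary bound of Barnum, Saks, and Szegedy~\cite{BSS03}.
Let $\Gamma\neq 0$ be a nonnegative symmetric matrix indexed by the inputs of a function $f$, with $\Gamma_{zz'}=0$ whenever $f(z)=f(z')$.
For a query $q$, let $\Gamma^q$ be obtained from $\Gamma$ by setting to zero the entries of the pairs on which $q$ has the same answer.
Then computing $f$ with error at most $1/3$ takes $\Omega(\norm{\Gamma}/\max_q\norm{\Gamma^q})$ quantum queries, where the norm is the spectral norm.

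\begin{lemma}
\label{lem:search}
Computing the parity of $\sum_tz_t$, and hence computing $z$, takes $\Omega(\sum_t\log L_t)$ quantum threshold queries.
\end{lemma}

For the task of computing $z$, this is a case of the bound of Cardinal, Joret, and Roland~\cite{CJR19} for series-parallel posets.
They average the harmonic weights of~\cite{HNS02} over all inputs, and show that this average is additive under series composition.
We follow that argument, keeping only the odd distances in order to handle the parity.

\begin{proof}
Let $\Gamma_{zz'}=1/d$ if $z$ and $z'$ differ in exactly one coordinate, by an odd amount $d$, and let $\Gamma_{zz'}=0$ otherwise.
The norm of $\Gamma$ is at least its average row sum, so
$$
\norm{\Gamma}\geq\sum_t\frac2{L_t}\sum_{\substack{d<L_t\\ d\text{ odd}}}\frac{L_t-d}{d}
\geq\sum_t\sum_{\substack{d\leq L_t/2\\ d\text{ odd}}}\frac1d
\geq\frac12\sum_t\ln(\lfloor L_t/2\rfloor+1)\geq\frac14\sum_t\ln L_t .
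$$
Let $q$ be the query ``$z_t<j$?''.
Fixing the coordinates other than $t$ splits $\Gamma^q$ into diagonal blocks $\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$.
Index the rows of $A$ by $\alpha=j-z_t\geq1$ and its columns by $\beta=z'_t-j+1\geq1$.
Then $0\leq A_{\alpha\beta}\leq1/(\alpha+\beta-1)$, and Hilbert's inequality gives $\norm{\Gamma^q}\leq\pi$.
\end{proof}

\paragraph*{Separating the scales.}
A \emph{ladder} in $H$ with lengths $L_1,\ldots,L_K\geq 2$ consists of vectors $p_t,q_t\in\R^n$ and $h_{t,j}\in H$, for $t\in[K]$ and $1\leq j<L_t$, such that
$$
h_{t,j}\cdot p_t=1,\qquad h_{t,j}\cdot q_t=j,\qquad h_{t,j}\cdot p_s=h_{t,j}\cdot q_s=0\quad\text{for all }s<t .
$$

\begin{lemma}
\label{lem:ladder}
If $H$ has a ladder with lengths $L_1,\ldots,L_K$, then $Q(H)=\Omega(\sum_t\log L_t)$.
\end{lemma}
\begin{proof}
For $\epsilon>0$, consider the inputs
$$
x(z,\epsilon)=\sum_{t\in[K]}\epsilon^{2t}\bigl(q_t-(z_t+\epsilon)p_t\bigr).
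$$
The number $h_{t,j}\cdot x(z,\epsilon)$ equals $\epsilon^{2t}(j-z_t-\epsilon)$ plus terms of degree at least $2t+2$ in $\epsilon$.
For small $\epsilon$, it is positive if $z_t<j$ and negative otherwise.
So a correct output for $\loc_H$ determines $z$, by a rule independent of $\epsilon$.

Fix a linear form $(a_0,a)$, and let $\alpha_t=a\cdot p_t$ and $\beta_t=a\cdot q_t$. Then
$$
a_0+a\cdot x(z,\epsilon)=a_0+\sum_t\left(\epsilon^{2t}(\beta_t-\alpha_tz_t)-\epsilon^{2t+1}\alpha_t\right).
$$
This polynomial has a constant sign $\sigma_z(a_0,a)$ for all small enough $\epsilon>0$.
If $a_0\neq0$, or if all $\alpha_t$ and $\beta_t$ vanish, this sign does not depend on $z$.
Otherwise, let $t$ be the first index with $(\alpha_t,\beta_t)\neq(0,0)$.
The sign is that of $\beta_t-\alpha_tz_t$ if this number is nonzero, and that of $-\alpha_t\neq 0$ if not.
It is thus a monotone function of $z_t$ alone, with values in $\{-1,1\}$, and it is determined by one threshold query that depends only on $(a_0,a)$.
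Consequently, the oracle $O_z$ that answers with $\sigma_z$ can be simulated with two threshold queries, one to compute and one to uncompute.

On each basis state, $O_{x(z,\epsilon)}$ agrees with $O_z$ once $\epsilon$ is small enough.
These operators are unitary, and finite combinations of basis states are dense.
Hence $O_{x(z,\epsilon)}\psi\to O_z\psi$ for every state $\psi$ as $\epsilon\to0$.
By induction on the number of queries, the final state of any algorithm on input $x(z,\epsilon)$ converges to its final state with oracle $O_z$.
An algorithm for $\loc_H$ with $T$ queries therefore finds $z$ with probability at least $2/3$ using $2T$ threshold queries, and Lemma~\ref{lem:search} applies.
\end{proof}

The simplest ladder uses disjoint pairs of coordinates. For an integer $L\geq2$, take
$$
q_t=e_{2t-1},\qquad p_t=-e_{2t},\qquad h_{t,j}=je_{2t-1}-e_{2t}\qquad(t\leq\lfloor n/2\rfloor,\ 1\leq j<L).
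$$
Any $H$ containing these vectors $h_{t,j}$ has $Q(H)=\Omega(n\log L)$.
They have norm at most $L$, so $L=\lfloor R\rfloor$ completes the proof of Theorem~\ref{thm:main}.
The choice $L=2$ gives $\Omega(n)$ for sorting, and hence for sorting $X+Y$, which includes sorting $X$.
The choice $L=\lfloor m/n\rfloor+1$ gives the fourth item of Theorem~\ref{thm:apps}.

\paragraph*{Subset sums.}
For normals with entries $0$ and $1$, we need to produce large coefficients from small ones.
We use the triangular structure of the characters of the cube.
This device comes from the coin-weighing construction of Lindstr\"om~\cite{L65}.
It also underlies H\aa{}stad's threshold functions with large weights~\cite{H94} and Goldmann's proof that Goemans's lemma is tight (see~\cite{R98}).

\begin{lemma}
\label{lem:cube}
For every $\ell\geq1$, the set of nonzero $0/1$ vectors of dimension $2^{\ell+1}$ has a ladder with $\sum_t\log L_t\geq\ell\,2^{\ell-2}$.
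\end{lemma}
\begin{proof}
Index half of the coordinates by the points $\omega\in\{-1,1\}^\ell$, and the other half by the subsets $T\subseteq[\ell]$.
The levels of the ladder are the nonempty sets $T$, in order of nonincreasing size. Let
$$
L_T=2^{|T|-1}+1,\qquad p_T=e_T,\qquad q_T=2^{|T|-\ell}\sum_\omega\Bigl(\prod_{i\in T}\omega_i\Bigr)e_\omega .
$$
For $1\leq j<L_T$, choose a set $F$ of $j$ points of $\{-1,1\}^T$, each with product of coordinates equal to $1$, and let
$$
h_{T,j}=e_T+\sum_{\omega:\ \omega|_T\in F}e_\omega .
$$
Then $h_{T,j}\cdot p_T=1$ and $h_{T,j}\cdot q_T=j$.
If $S$ precedes $T$, then $h_{T,j}\cdot p_S=0$, and there is some $i\in S\setminus T$.
Changing the sign of $\omega_i$ preserves $h_{T,j}$ and negates $q_S$, so $h_{T,j}\cdot q_S=0$.
Finally, $\log L_T\geq\max\{1,|T|-1\}\geq|T|/2$, and $\sum_T|T|/2=\ell\,2^{\ell-2}$.
\end{proof}

Now let $H$ be the set of nonzero $0/1$ vectors in $\R^n$ with at most $k$ ones.
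If $k\geq4$, let $\ell$ be the largest integer with $2^{\ell+1}\leq k$.
There are $\lfloor n/2^{\ell+1}\rfloor\geq n/2^{\ell+2}$ disjoint blocks of $2^{\ell+1}$ coordinates.
Concatenating their ladders gives a ladder in $H$ with $\sum_t\log L_t\geq n\ell/16$.
If $k\in\{2,3\}$, we use $q_t=e_{2t-1}$, $p_t=e_{2t}$ and $h_{t,1}=e_{2t-1}+e_{2t}$ instead.
In both cases Lemma~\ref{lem:ladder} yields $Q(H)=\Omega(n\log k)$, which completes the second item of Theorem~\ref{thm:apps}.

For the knapsack problem, let $x_i=2^{-i}$ for $i<n$, and $x_n=(z+1)2^{-n}$ with $z\in\{0,\ldots,2^n-1\}$.
The subset sums of $x_1,\ldots,x_{n-1}$ are exactly the multiples of $2^{1-n}$ in $[0,1)$.
So some subset of all $n$ numbers sums to $1$ if and only if $z$ is odd.
The answer to a linear query is the sign of an affine function of $z$, which is determined by two threshold queries.
Lemma~\ref{lem:search} with $K=1$ gives the bound $\Omega(n)$, and Theorem~\ref{thm:apps} is proved.

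\section*{Conclusion}

The table compares our results with the classical lower bounds for linear decision trees on $n$ real inputs.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Problem & Classical & Quantum\\
\hline
Sorting, and sorting $X+Y$ & $\Omega(n\log n)$ & $\Theta(n)$\\
Signs of all subset sums & $\Omega(n^2)$ & $\Theta(n\log n)$\\
Knapsack & $\Omega(n^2)$ & $\Omega(n)$ and $O(n\log n)$\\
\hline
\end{tabular}
\end{center}
The bounds are tight for these point location problems, but we have not obtained tight bounds for the associated decision problems.
A factor $\log n$ remains for the knapsack problem, and for $k$-SUM we only give an upper bound.
Also, the queries of our algorithm may involve all $n$ inputs.
It would be interesting to know how sparse they can be made if sorting is to take $O(n)$ of them.

\appendix

\section{Proof of Lemma~\ref{lem:compose}}

It is known that bounded-error quantum subroutines computing functions can be composed without a logarithmic loss~\cite{HMW03,BNRW07,BJY23}.
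Our requests have many valid answers, and validity cannot be tested sharply, so we give a direct proof.
The idea of finding wrong answers by quantum search is taken from~\cite{BNRW07}.
We apply it to nested blocks of requests, with a tolerance that grows with the size of the block.

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
The \emph{error} of an answer $w$ to $(V,b)$ is $2^b\norm{w-u_V}_\infty$.
For $j\geq0$, the answer is \emph{$j$-good} if its error is at most $1-2^{-j-1}$.
A $j$-good answer is $(j+1)$-good and valid.
To answer a request \emph{with surplus} $\kappa\geq1$ means to apply Lemma~\ref{lem:estimate} with parameter $b+\kappa$.
This costs $O(b+\kappa)$ queries.
Except with probability $2^{-b-\kappa}$, the error is at most $2^{-\kappa}$, and in particular the answer is $0$-good.

\medskip\noindent\emph{The test.}
Let $j\geq1$, and suppose that we hold a list of at most $2^j$ answered requests, each of weight at most $4j$.
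We construct a \emph{test of level $j$} that uses $O(j^22^{j/2})$ queries.
Except with probability $4^{-j-1}$, it accepts if all the answers are $(j-1)$-good, and rejects if one of them is not $j$-good.
Nothing is required in the remaining case. An empty list is accepted.

Pick an entry $(V,b,w)$ of the list uniformly at random, compute a new answer $w'$ with surplus $j+3$, and raise a flag if
$$
2^b\norm{w-w'}_\infty>1-3\cdot2^{-j-2}.
$$
This threshold is at distance $2^{-j-2}$ from both $1-2^{-j}$ and $1-2^{-j-1}$, while $w'$ has error at most $2^{-j-3}$ except with probability $2^{-j-4}$.
So the probability $p$ of a flag is at most $2^{-j-4}$ if all answers are $(j-1)$-good, and at least $2^{-j-1}$ if one is not $j$-good.
With measurements deferred, this experiment is a unitary that makes $O(j)$ queries.
Amplitude estimation~\cite[Theorem~12]{BHMT02} uses this unitary and its inverse $O(D)$ times, and returns $p$ within $2\pi\sqrt p/D+\pi^2/D^2$ with probability at least $8/\pi^2$.
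Some $D=O(2^{j/2})$ separates the two cases.
A majority vote over $O(j)$ repetitions gives the test.

\medskip\noindent\emph{The algorithm.}
We maintain a classical transcript of requests and answers, which determines the next request of the procedure.
For $j\geq0$, the routine $\run(j)$ extends the transcript as follows.
\begin{enumerate}
\item If the procedure has stopped, or its next request has weight greater than $2^j$, return.
\item If the next request has weight $2^j$, answer it with surplus $1$ and return.
\item Otherwise $j\geq1$. Call $\run(j-1)$ twice. Apply the test of level $j$ to the answers of weight at most $4j$ appended by these two calls. If it accepts, return.
\item Delete everything appended in Step~3. Repeat the two calls in \emph{safe mode}: all tests inside them are skipped, as if they had accepted, and all requests are answered with surplus $3j+2$.
\end{enumerate}
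By induction, $\run(j)$ appends requests of total weight at most $2^j$.
It produces at most $(j+1)2^j\leq4^j$ answers in all, counting deleted answers but not those computed within tests.

\medskip\noindent\emph{Errors.}
We claim that, from any transcript, $\run(j)$ appends only $j$-good answers except with probability $4^{-j}$.
In Step~2, the failure probability is at most $2^{-2^j-1}\leq4^{-j}$.
If Step~3 is reached, an answer that is not $j$-good can survive only in one of three events.
\begin{itemize}
\item Some answer of weight greater than $4j$ produced during the call is not $0$-good. Given the past, this happens to each answer with probability at most $2^{-4j-2}$, so the event has probability at most $4^{-j-1}$.
\item The test of level $j$ accepts although an answer on its list is not $j$-good. This has probability at most $4^{-j-1}$.
\item Some answer produced in Step~4 is not $0$-good. This has probability at most $2^j\cdot2^{-3j-2}=4^{-j-1}$.
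\end{itemize}
The claim follows.

\medskip\noindent\emph{Cost.}
By the claim for $j-1$ and the guarantee of the test, Step~4 is executed with probability at most $2\cdot4^{1-j}+4^{-j-1}\leq9\cdot4^{-j}$.
It then costs $O(j2^j)$ queries, so its expected cost is $O(1)$.
Let $C_j$ be the supremum, over all inputs and starting transcripts, of the expected number of queries of $\run(j)$.
For a universal constant $c$, we have $C_0\leq c$ and
$$
C_j\leq\max\left\{c\,2^j,\ 2C_{j-1}+c\,j^22^{j/2}\right\}.
$$
Hence $C_j/2^j\leq c+c\sum_{i\geq1}i^22^{-i/2}\eqqcolon c'$.

\medskip\noindent\emph{Progress.}
Consider a call of level $j$, in safe mode or not, that starts when the next request has weight $b\leq2^j$.
Suppose that it appends total weight $S$, and that the procedure has still not stopped afterwards, its next request having weight $b'$.
We show by induction that
\begin{equation}
\label{eqn:progress}
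S\geq b\qquad\text{and}\qquad 2S+b'-b\geq2^j .
\end{equation}
This is clear if $b=2^j$.
Otherwise $b\leq2^{j-1}$, and what is finally appended comes from two consecutive calls of level $j-1$.
The first of them gives $S\geq b$.
Let $b''$ be the weight of the request pending between the two.
If $b''\leq2^{j-1}$, we add their two inequalities.
If not, the second call does nothing and $b'=b''\geq2^j$, since weights are powers of two. Then~\eqref{eqn:progress} follows from $S\geq b$.

\medskip\noindent\emph{Conclusion.}
Let $J$ be the smallest integer with $2^J>2B$, so that $J\geq2$, and call $\run(J)$ on the empty transcript.
Except with probability $4^{-J}\leq1/16$, all the answers in the final transcript are valid.
In that case the procedure has stopped.
Otherwise we could continue it with valid answers, which shows that $S+b'\leq B$, whereas~\eqref{eqn:progress} gives $2S+b'\geq2^J>2B$.
Finally, we abort the algorithm if it is about to exceed $4c'2^J=O(B)$ queries.
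By Markov's inequality this happens with probability at most $1/4$, and the total failure probability is at most $5/16<1/3$.
\end{proof}

\end{document}
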